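\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
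\newcommand{\sU}{\mathcal U}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\tsZ}{\widetilde{\mathcal Z}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\tCoh}{\widetilde{\mathrm{Coh}}}
\newcommand{\hY}{\widehat Y}
\newcommand{\bY}{\overline Y}
\newcommand{\bB}{\overline B}
\newcommand{\bJ}{\overline J}
\newcommand{\bL}{\overline{\mathcal L}}

\title{Del Pezzo surfaces of degrees five to nine\\ as Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The correspondence between del Pezzo surfaces and root systems runs through all the degrees $1\le d\le9$. It begins with $E_8,E_7,E_6$ and $E_5=D_5$, continues with $E_4=A_4$ and $E_3=A_2\times A_1$, and ends with the empty root system of the plane.

For the first four terms, Grojnowski and Shepherd-Barron \cite{GSB} found the surfaces in the stack of principal $E_{9-d}$-bundles on an elliptic curve. Their main theorem says that a slice through the subregular unstable bundle deforms a simply elliptic singularity of degree $d$, and does so miniversally under some restrictions on the characteristic. Reductions to a Borel subgroup give, after a contraction and some flops, a simultaneous log resolution of this deformation, and the exceptional divisor is the universal marked del Pezzo surface. They left the degrees $5\le d\le9$ to a sequel which, as far as we know, has not appeared.

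In this paper we extend their theorem to all of these degrees, over $\Spec\Z$, with no prime inverted.

A slice alone cannot do this, whatever the group. The fibres of a flat morphism between smooth varieties are local complete intersections, and a simply elliptic singularity of degree $d\ge5$ is not one. We therefore begin with a sheaf that lies deeper in the unstable locus, and divide its deformations by automorphisms. For example, let $F$ be a stable bundle of rank $2$ and degree $5$. After a twist, $\sO\oplus F\oplus F$ is an unstable $SL_5$-bundle, and its deformations by extension form the space $\Ext^1(F,\sO)^{\oplus2}$. The quotient by $SL_2$ is the cone over the Grassmannian $Gr(2,5)$. This cone turns out to be the total space of the deformation that we want, and the quintic del Pezzo surfaces are the spaces of Borel reductions of the corresponding bundles.

We now describe the results more closely. A \emph{del Pezzo surface} may have du Val singularities, and a \emph{weak del Pezzo surface} is the minimal resolution of one. The next notion is from \cite[Definition 1.1]{GSB}.

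\begin{definition}
Let $X\to S$ be a flat family of normal Gorenstein surfaces. A \emph{simultaneous log resolution} consists of a proper, dominant, generically finite morphism $\widetilde S\to S$ and a proper birational morphism $\widetilde X\to X\times_S\widetilde S$ with three properties: $\widetilde X$ is smooth; $\widetilde X\to\widetilde S$ is flat, and its fibres are reduced unions of smooth surfaces with normal crossings; and $K_{\widetilde X/\widetilde S}$ is the pullback of $K_{X/S}$.
\end{definition}

Let $E\to\sM$ be the universal elliptic curve over $\Z$, with origin $o$. The \emph{class} of a sheaf is the pair (rank, degree). There are six types of del Pezzo surface with $d\ge5$. We name them by their degrees, writing $8$ for the quadric and $8'$ for the plane blown up once. To each we attach the following data, in which $G$ is the group of type $E_{9-d}$ and $W$ is its Weyl group.
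\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{type}&G&W&F_1&F_2&n&u&H\\ \hline
5&SL_5&S_5&(2,5)&-&5&(1,2)&\det F_1\\
6&SL_3\times SL_2&S_3\times S_2&(1,3)&(1,3)&3&(1,2)&F_1\otimes F_2\\
7&GL_2&S_2&(1,3)&(0,1)&2&(1,2)&F_1^2\otimes\det F_2\\
8&SL_2&S_2&(1,4)&-&2&(1,2)&F_1^2\\
8'&\Gm&1&(1,2)&(0,1)&1&(2,3)&F_1^3\otimes(\det F_2)^2\\
9&1&1&(1,3)&-&1&(2,3)&F_1^3
\end{array}
\]
Where $F_2$ is absent, every reference to it is to be ignored. The main theorem involves the following objects.

\medskip
\noindent(1) The space $J$ of pairs of stable sheaves $F_1,F_2$ of the classes shown. The last column defines a morphism $J\to T=\Pic^d(E)$. If $m$ is the rank of $F_1$, then the unstable sheaf $\xi=\sO\oplus F_1^{\oplus m}\oplus F_2$ has class $nu$.

\noindent(2) A smooth projective moduli space $P$ of bundles $V$ that deform $\xi$, its theta line bundle $\Theta$, and the cone $\sZ=\Spec\bigoplus_{k\ge0}H^0(P,\Theta^k)$, formed relative to $T$.

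\noindent(3) The space $Y$ of tuples $(F_1,F_2;L_1,\dots,L_n)$, where the $L_j$ are line bundles of the same degree as $u$ with $\bigotimes L_j\cong\det\xi$. The group $W$ permutes the $L_j$, and in type $6$ also interchanges $F_1$ and $F_2$. There is a $W$-linearized line bundle $\sL$ on $Y$, ample over $T$. We write $\LL$ for the total space of $\sL^{-1}$ and $\hY$ for the cone obtained by contracting its zero section, relative to $T$.

\noindent(4) The space $\sD\to P$ of degenerate Borel reductions, which are flags of subsheaves of $V$ with quotients of class $u$, together with a flag in $V/\sO$ in type $6$. We write $\tsZ$ for the total space of $\Theta^{-1}$ over $\sD$.

\noindent(5) The base $B\to T$ of the universal deformation of negative weight of the cone $X_H=\Spec\bigoplus_{k\ge0}H^0(E,H^k)$.

\begin{theorem}\label{main}
For each of the six types there is a commutative square over $T$
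\[
\begin{CD}
\tsZ@>>>\sZ\\
@VVV@VVV\\
\LL@>>>\hY/W
\end{CD}
\]
with the following properties.
\begin{enumerate}
\item[(1)] The morphism $\sZ\to\hY/W$ is flat. Its fibres over the vertex are the cones $X_H$, which have simply elliptic singularities of degree $d$. Its other fibres have at worst du Val singularities.

\item[(2)] If $d\le7$, then the classifying morphism $\hY/W\to B$ is an isomorphism. Over an algebraically closed field of characteristic $p\ge0$, the family is a miniversal deformation of $X_H$ when $p$ divides $d$. When $p$ does not divide $d$, its restriction to the locus $H=\sO(d\cdot o)$ is miniversal.

\item[(3)] If $d=8$ or $9$, then the classifying morphism from the disjoint union of the cones $\hY/W$ of degree $d$ to $B$ is finite, and is an isomorphism away from the vertex. It is the normalization of $B_{\mathrm{red}}$.

\item[(4)] The square is a simultaneous log resolution. A fibre over the zero section of $\LL$ is the union of the minimal resolution of $X_H$ and a weak del Pezzo surface of degree $d$, meeting along $E$. The other fibres are minimal resolutions.

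\item[(5)] The exceptional divisor in $\tsZ$ is $\sD$, and $\sD\to Y$ is the universal marked weak del Pezzo surface of the given type. That is, its period map is the identity of $Y$, one system of positive roots contains the effective roots of all its fibres, and every weak del Pezzo surface of that type, with any smooth anticanonical curve, occurs.
\end{enumerate}
\end{theorem}

The fibres of $\sD\to Y$ are the Springer fibres of the title. No flop is needed to reach them. Since there is no del Pezzo surface of degree greater than $9$, the theorem and \cite{GSB} together cover the whole range.

The vertex of $\hY/W$ is $T$, except in types $8$ and $9$, where it is $J$. The constructions commute with base change on the vertex. To get a statement over $\sM$ in the form of \cite{GSB}, one restricts to the section where $H$ (or $F_1$, in types $8$ and $9$) is a multiple of $o$. Part (2) explains why we keep $T$: when $p$ divides $d$, the extra parameter is needed for versality.

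\begin{remark}
The morphism in (3) is not an isomorphism. In characteristic zero a fibre of $B_{\mathrm{red}}$ over $T$ consists of nine lines when $d=9$, and of four planes and a cone over an elliptic curve when $d=8$, all passing through the vertex. We do not determine the scheme structure of $B$ at the vertex in these two degrees. Nor do we treat singular curves $E$.
\end{remark}

Over $\mathbb C$ the deformations of these singularities are known from the work of Pinkham \cite{Pi}, Looijenga \cite{Lo} and M\'erindol \cite{Me}, and Stevens \cite{St} computed their equations. So the shape of $B$ is not new in characteristic zero. What is new is that the family and its log resolution come from sheaves on $E$, and that the description holds over $\Z$.

The use of unstable bundles goes back to Helmke and Slodowy \cite{HS} and to Friedman and Morgan \cite{FM}, and the Springer map for semistable bundles was studied by Ben-Zvi and Nadler \cite{BN}. Davis \cite{D1,D2} extended the elliptic Springer resolution to all simply connected simple groups and described all the subregular slices. His isolated singularities have degree at most $4$, as they must, and our type $8$ is the quotient by $\mu_2$ of his slice for $SL_2$.

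The closest recent work is that of Bousseau, Bridgeland and Giovenzana \cite{BBG}. Over $\mathbb C$, for every type, they identify the complement of an anticanonical elliptic curve in a smooth del Pezzo surface with a moduli space of doubly filtered sheaves whose graded pieces are generic. The general affine fibres of our families are examples of their spaces, and that part of the picture is theirs. Theorem \ref{main} concerns also the boundary curve, the singular fibres, the deformation to $X_H$ and the resolution. Finally, flags of subsheaves are Laumon's compactification \cite{La}, and the duality used in Proposition \ref{chart} is the one behind the Poisson structures of Feigin--Odesskii and Polishchuk \cite{Po}.

Products and Picard schemes are relative to $\sM$, and points are geometric points. The reader may replace $\sM$ by the scheme of smooth Weierstrass equations.

\section{Some unstable sheaves and their deformations}

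We use the following facts about sheaves on an elliptic curve, valid in every characteristic \cite{At,Od}. We have $\Ext^1(F,F')\cong\Hom(F',F)^\vee$, and $\chi(F,F')=re'-r'e$ for sheaves of classes $(r,e)$ and $(r',e')$. Indecomposable bundles are semistable, and so are tensor products of semistable bundles. Semistable sheaves of a primitive class are stable and are classified by their determinants. Since $E$ has a section, they form a universal family over $\Pic(E)$. In particular, $J$ is a product of components of $\Pic(E)$.

Choose a subspace $M_1\subset\Ext^1(F_1,\sO)$ of dimension $m$, and then a line $M_2\subset\Ext^1(F_2,V')$. Here $V'$ and $V$ are the tautological extensions
\[
0\to\sO\to V'\to F_1\otimes M_1\to0,\qquad
0\to V'\to V\to F_2\otimes M_2\to0.
\]
The connecting homomorphisms are the inclusions of the $M_i$, so
\begin{equation}\label{vanish}
\Hom(F_1,V')=\Hom(F_2,V')=\Hom(F_2,V)=0.
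\end{equation}
It follows that $V$ is locally free. The choices form a scheme $P^\flat\to J$, which is a projective bundle over a Grassmann bundle. Its relative dimension is $6,4,3,3,2,2$ in the six types, that is, $n+1$.

Outside type $6$ we put $P=P^\flat$ and $\bJ=J$. In type $6$ we put $\bJ=\Sym^2\Pic^3(E)$ and forget $V'$. Thus $P$ classifies inclusions $\sO\subset V$ such that $V/\sO$ is semistable of class $(2,6)$ and no line bundle of degree $3$ maps non-trivially to $V$. The scheme $P^\flat$ classifies such data together with a line subbundle of degree $3$ in $V/\sO$.

This $P$ is smooth and projective over $\sM$. Indeed, twist by $\sO(-3o)$ and apply the relative Fourier--Mukai transform \cite{Mu}. Then $\sO$ becomes a bundle $N$ of rank $3$, the quotient $V/\sO$ becomes a torsion sheaf of length $2$, and the condition on $V$ says that its transform is torsion-free. So $P$ is the Quot scheme of length $2$ quotients of $N^\vee$. Taking supports gives a morphism $P\to\bJ$.

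Let $\Coh$ be the stack of coherent sheaves of class $nu$. It is smooth of relative dimension $0$ over $\sM$. The determinant $\Coh\to\Pic(E)$ is smooth, because the trace $\Ext^1(V,V)\to H^1(\sO)$ is dual to the inclusion of the scalars in $\Hom(V,V)$. The next result lets $P^\flat$ play the part of a slice.

\begin{proposition}\label{chart}
The morphism $P^\flat\to\Coh\times_{\Pic(E)}J$ is smooth.
\end{proposition}

\begin{proof}
Both sides are smooth over $J$. So it is enough to show that the tangent space to a fibre of $P^\flat\to J$ maps onto the kernel of the trace.

For $N=\sO$ and for $N=V'$ we can move $V$ in this fibre by varying its class in $\Ext^1(V/N,N)$. By Serre duality, an endomorphism $\phi$ of $V$ is orthogonal to all these deformations exactly when it preserves both $\sO$ and $V'$. After subtracting a scalar, such a $\phi$ kills $\sO$. By \eqref{vanish} it then kills $V'$, and then $V$. So the annihilator of the image consists of the scalars, as required.
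\end{proof}

\begin{lemma}\label{unstable}
There is a closed embedding $E\times J\to P^\flat$ over $J$ whose image is the set of points where $V$ is unstable. At the point given by $x\in E$ there is an exact sequence
\[
0\to V^+\to V\to\sO(x)\to0,
\]
in which $V^+$ is stable and $\sO\subset V$ maps to $\sO\subset\sO(x)$.
\end{lemma}

\begin{proof}
Let $V''=V/N$ be a locally free quotient with slope $\mu(V'')<\mu(V)$. Every locally free quotient of $V/\sO$ has slope at least $2\ge\mu(V)$. So $\sO\to V''$ is non-zero, and $N$ embeds in $V/\sO$.

We claim that $V''$ has rank $1$. Only types $5$ and $6$ need proof, and there $\deg N\ge2r+1$, where $r$ is the rank of $N$. In type $6$ the case $r=1$ would give a line subbundle of degree $3$ in $V$, which is excluded. In type $5$ we have $N\subset F_1\otimes M_1$, so $r\ne1$ by semistability. If $r=2$, then $N\cong F_1$. If $r=3$, then $(F_1\otimes M_1)/N$ is a line bundle of degree $3$. The space of maps from $F_1$ to this line bundle has dimension $1$, so $N$ contains a copy of $F_1$. Both cases contradict \eqref{vanish}, and the claim follows.

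So $V''$ is a line bundle of degree at most $1$ with a non-zero section. As $\sO\subset V'$ does not split, $V''=\sO(x)$ for some $x$. The kernel $V^+$ is stable, since a destabilizing subbundle would give a quotient of $V$ of rank at least $2$ and slope less than $\mu(V)$.

Conversely, fix $x$. We have $\Hom(F_i,\sO(x))=0$. The inclusion $\sO\to\sO(x)$ extends to $V'$ exactly when $M_1$ lies in the kernel of $\Ext^1(F_1,\sO)\to\Ext^1(F_1,\sO(x))$. This kernel has dimension $m$, so the condition is
\begin{equation}\label{M1}
M_1=\Hom(F_1,\sO(x)/\sO).
\end{equation}
The extension is then unique and surjective. Its kernel is
\[
N_x=\ker(F_1\otimes M_1\to\sO(x)/\sO),
\]
which is isomorphic to $F_1(-x)$ in the types where $F_2$ is present. In those types $\Ext^1(F_2,N_x)$ has dimension $1$, and the map extends further to $V$ exactly when
\begin{equation}\label{M2}
M_2=\Ext^1(F_2,N_x).
\end{equation}

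These formulae make sense in families, and define a proper morphism $E\times J\to P^\flat$ onto the unstable locus. It is a monomorphism, because the relative Harder--Narasimhan filtration of $V$ recovers $\sO(x)$. So it is a closed embedding.
\end{proof}

In type $6$ the composite $E\times J\to P$ is invariant under interchanging $F_1$ and $F_2$. It is enough to check this where $F_1\not\cong F_2$, and there $V/\sO=F_1\oplus F_2$ and either summand may be taken first. So in every type we have a morphism $E\times\bJ\to P$ over $\bJ$.

For a sheaf $F$ on $E$ and a family $N$ of sheaves on $E$, write $\delta(F,N)$ for the line bundle $\det\RHom(F,N)$ on the base of the family. On a fibre of $P^\flat\to J$ we have
\begin{equation}\label{delta}
\delta(F,V)\cong(\det M_1)^{\chi(F,F_1)}\otimes M_2^{\chi(F,F_2)},
\end{equation}
which depends only on the class of $F$. Fix a stable bundle $U$ of class $u$. We define $\Theta$ by twisting $\delta(U,V)^{-1}$ by a line bundle from $\bJ$, so that it becomes trivial along $o\times\bJ$.

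\begin{lemma}\label{theta}
On the curve $E$ in a fibre of $P^\flat\to J$ we have
\[
(\det M_1)^{-1}\cong\det F_1,\qquad
M_2^{-1}\otimes(\det M_1)^{-\chi(F_2,F_1)}\cong\det F_2,\qquad
\Theta\cong H.
\]
\end{lemma}

\begin{proof}
Since the tangent bundle of $E$ is trivial, as $x$ varies we have
\begin{equation}\label{diag}
\delta(F,\sO(x))\cong\delta(F,\sO(x)/\sO)\cong(\det F)^{-1}.
\end{equation}
The first formula now follows from \eqref{M1}. The second follows from \eqref{M2}, which says that $M_2^{-1}=\delta(F_2,N_x)$. Substitution in \eqref{delta} gives the last column of the table.
\end{proof}

From now on $H$ also denotes the Poincar\'e bundle on $E\times T$, trivialized along $o$. The restriction of $\Theta$ to $E\times\bJ$ is canonically the pullback of $H$.

\section{Flags and del Pezzo surfaces}

Let $\tCoh$ be the stack of flags of sheaves $0=V_0\subset\dots\subset V_n=V$ whose quotients $G_j=V_j/V_{j-1}$ have class $u$ and are flat over the base. The morphism $\tCoh\to\Coh$ is projective, its fibres being flag Quot schemes. Since $\Ext^2$ vanishes on a curve, passing to the $G_j$ is a smooth morphism. So $\tCoh$ is smooth of relative dimension $0$ over $\sM$, and the morphism $(\det G_j):\tCoh\to\Pic(E)^n$ is smooth. Define
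\[
\sD=P^\flat\times_{\Coh}\tCoh,\qquad f:\sD\to Y,\qquad L_j=\det G_j.
\]

By Proposition \ref{chart}, $f$ is a composite of smooth morphisms
\[
\sD\to\tCoh\times_{\Pic(E)}J\to Y.
\]
It is also projective. Moreover $\dim\sD=\dim P^\flat$ and $Y\to J$ has relative dimension $n-1$. Therefore $f$ is a smooth projective family of surfaces.

\begin{lemma}\label{flags}
There is a closed embedding of $\sC=E\times Y$ in $\sD$, over $Y$, whose image is the set of points where $V$ is unstable.
\end{lemma}

\begin{proof}
We show that a bundle as in Lemma \ref{unstable} has exactly one flag with given determinants. We may assume that $n\ge2$, so that $V^+$ has class $(n-1,2n-1)$.

In a stable bundle of class $(r,2r+1)$, every subsheaf of rank $r'<r$ has degree at most $2r'$. If $j<n$ and $V_j\to\sO(x)$ were non-zero, its kernel would be a subsheaf of $V^+$ of rank $j-1$ and degree at least $2j-1$. So $V_j\subset V^+$.

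The same bound shows that, when $r\ge2$, the quotient of a stable bundle of class $(r,2r+1)$ by an invertible subsheaf of degree $2$ is a stable bundle. By induction, for $j<n$ the bundle $V^+/V_{j-1}$ is stable of class $(n-j,2(n-j)+1)$. Then $\Hom(L_j,V^+/V_{j-1})$ is a line, the corresponding $\Ext^1$ vanishes, and necessarily
\begin{equation}\label{Gj}
G_j=L_j\otimes\Hom(L_j,V^+/V_{j-1}).
\end{equation}
This formula constructs the flag, also in families.
\end{proof}

Let $Y^\circ\subset Y$ be the open set where the $L_j$ are distinct and, in type $6$, $F_1\not\cong F_2$. Put $\sD^\circ=f^{-1}(Y^\circ)$.

\begin{lemma}\label{Galois}
The action of $W$ on $Y^\circ$ lifts to an action on $\sD^\circ$ over $P$, which preserves $\sC$ and its projection to $E$. The scheme $\sD$ is irreducible, $f$ has connected fibres, and $\sD\to P$ is surjective and generically a $W$-torsor.
\end{lemma}

\begin{proof}
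If $V$ is semistable, then the $G_j$ are stable and are determined by the $L_j$. Over $Y^\circ$ we then have $V=\bigoplus G_j$, and the flags in $V$ correspond to the orderings of the summands. The same holds for $V/\sO$ in type $6$.

At every point of $\sD^\circ$, stable or not, $\Hom(L_j,V/V_{j-1})$ has dimension $1$ for $j<n$. So does $\Hom(F_1,V/\sO)$ in type $6$. Hence the flags are determined, also in families, by the points of $P$ and $Y^\circ$. That is, $\sD^\circ\to P\times Y^\circ$ is a closed embedding. Its image is the reduced closure of its semistable part, and so is preserved by $W$. The point $x$ of Lemma \ref{unstable} depends only on $V$. This proves the first statement.

Every connected component of $\sD$ maps onto $Y$, and so is generically finite over $P$. It has the same dimension as $P$, which is irreducible, so it maps onto $P$ and meets $\sC$. Therefore $\sD$ is connected, and hence irreducible. The Stein factorization of $f$ is then a connected \'etale cover of $Y$ with a section, so it is trivial. The last statement follows from the first paragraph.
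\end{proof}

The next result is the centre of the argument. We compute the canonical class from the two filtrations of $V$, and the terms that involve $V$ as a whole cancel.

\begin{theorem}\label{dP}
Every fibre $D$ of $f$ is a weak del Pezzo surface of degree $d$. If $C=D\cap\sC$, then $\Theta|_D\cong\sO(C)\cong\sO(-K_D)$.
\end{theorem}

\begin{proof}
Let $\Gamma\to D$ be a morphism from a smooth projective curve. For classes $N,N'$ in the Grothendieck group of $\Gamma\times E$, of ranks $r,r'$, Riemann--Roch gives
\[
\langle N,N'\rangle:=\deg\det\RHom(N,N')
=r\,\mathrm{ch}_2(N')+r'\,\mathrm{ch}_2(N)-c_1(N)c_1(N').
\]
This form is symmetric.

Put $A_0=\sO$ and $A_i=F_i\otimes M_i$, so that $\langle A_i,A_i\rangle=0$. By the construction of $P^\flat$, the degree of its tangent bundle on $\Gamma$ is
\[
-\sum_{i>j}\langle A_i,A_j\rangle=-\tfrac12\langle V,V\rangle.
\]
The relative tangent complex of $\tCoh\to\Coh$ has class $\sum_{i<j}\RHom(G_i,G_j)$. By Proposition \ref{chart}, the same is true of $\sD\to P^\flat$. Hence
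\[
-K_D\cdot\Gamma=-\tfrac12\langle V,V\rangle+\sum_{i<j}\langle G_i,G_j\rangle
=-\tfrac12\sum_j\langle G_j,G_j\rangle.
\]
The class $G_j-U$ has rank $0$. Since $L_j$ is fixed, its first Chern class is numerically pulled back from $\Gamma$. So $\langle G_j-U,G_j-U\rangle=0$. As $\langle U,U\rangle=0$, we get $\langle G_j,G_j\rangle=2\langle U,G_j\rangle$, and therefore
\[
-K_D\cdot\Gamma=-\langle U,V\rangle=\Theta\cdot\Gamma.
\]
Thus $-K_D$ is numerically equivalent to $\Theta$.

Choose a stable bundle $U'$ of class $u$ whose determinant differs from all the $L_j$. On $D$ we have $\Hom(U',V)=0$ when $V$ is semistable, and $\Hom(U',V)\ne0$ when it is unstable. So the canonical section of $\delta(U',V)^{-1}$ vanishes exactly on $C$. By \eqref{delta}, $\Theta|_D\cong\sO(aC)$ for some $a\ge1$. Lemma \ref{theta} gives $aC^2=d>0$, and adjunction gives $0=(K_D+C)\cdot C=(1-a)C^2$. So $a=1$.

Therefore $-K_D$ is nef with $K_D^2=d>0$. It follows that $D$ is rational, so that numerical and linear equivalence agree.
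\end{proof}

We can now define the line bundle $\sL$ on $Y$ by
\begin{equation}\label{L}
f^*\sL=\Theta(-\sC).
\end{equation}
Equivalently, $\sL$ is the conormal bundle of $\sC$ in $\sD$, restricted to $o\times Y$.

\section{Universal families of del Pezzo surfaces}

We use some standard facts about a weak del Pezzo surface of degree $d\ge5$, for which see \cite{De}. It is $\mathbb F_0$, $\mathbb F_2$ or an iterated blow-up of the plane. Its Picard lattice has rank $10-d$, and the isometries that fix $K$ form the Weyl group of type $E_{9-d}$. A class $e$ with $e^2=K\cdot e=-1$ is the class of a $(-1)$-curve if it is non-negative on every $(-2)$-curve.

The line bundles $\det F_1,\det F_2,L_1,\dots,L_{n-1}$ are coordinates on $Y$. They identify it with a product of $10-d$ components of $\Pic(E)$.

\begin{proposition}\label{periods}
There are line bundles on $\sD$ that form a basis of the Picard group of every fibre of $f$, and whose restrictions to $C$ are these coordinates.
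\end{proposition}

\begin{proof}
Lemma \ref{theta} provides line bundles that restrict to $\det F_1$ and $\det F_2$. For $j<n$, write \eqref{Gj} as $G_j=L_j\otimes N_j$, where $N_j$ is a line bundle on $C$. Since $\chi(L_j,L_i)=0$, formulae \eqref{delta} and \eqref{diag} give
\[
N_j=\delta(L_j,V^+)=\delta(L_j,V)\otimes\delta(L_j,\sO(x))^{-1}=\Theta^{-1}\otimes L_j.
\]
Since $\chi(\sO(o),L_j)=1$, the line bundle $\Theta\otimes\delta(\sO(o),G_j)$ on $\sD$ restricts to $L_j$.

Call the resulting classes $b_i$, and the coordinates $y_i$. The Picard groups of the fibres form a local system of lattices on $Y$. At the generic point the $y_i$ are independent in $\Pic(E)$, so the $b_i$ span a subgroup of finite index. In particular the local system is constant.

Suppose that $\sum a_ib_i=ab$ for some class $b$ and some integer $a>0$. Restricting $b$ to $C$ gives a morphism $g:Y\to\Pic(E)$ with $ag=\sum a_iy_i$. Fix $E$ and all the coordinates but $y_i$, and compare degrees. We find that $a^2$ divides $a_i^2$. So the $b_i$ form a basis.
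\end{proof}

Let $I$ be this constant lattice and $K\in I$ the canonical class. The proposition says that the period map identifies $Y$ with
\[
\{\psi\in\Hom(I,\Pic(E))\mid\deg\psi(v)=-K\cdot v\ \text{for all }v\}.
\]
The morphism $Y\to T$ is $\psi\mapsto\psi(-K)$. The table shows that $K$ is divisible by $2$ in type $8$ and is primitive in type $8'$, so the surfaces have the advertised types.

Each $w\in W$ acts on the coordinates of $Y$ by an integral linear substitution, and so acts on $I$. At the generic point of $Y$ the map $\psi$ is injective, so this action is the one induced by the isomorphism of fibres in Lemma \ref{Galois}. Hence $W$ acts faithfully by isometries fixing $K$. Comparing orders shows that it is the full Weyl group.

\begin{proposition}\label{universal}
One system of positive roots contains the effective roots of all the fibres of $f$. Outside type $8$ there is a basis $h,e_1,\dots,e_l$ of $I$, with $l=9-d$, such that $\sD$ is obtained by embedding $E$ in a plane by $|\psi(h)|$ and blowing up the points $\psi(e_1),\dots,\psi(e_l)$ of $E$ in turn. In every type, each weak del Pezzo surface with a smooth anticanonical curve occurs as a fibre.
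\end{proposition}

\begin{proof}
Take a relatively ample class in $I$ that is orthogonal to no root, and call a root positive if it is positive on this class. Every effective root is positive.

Outside type $8$, choose a standard basis in which the simple roots are the $e_i-e_{i+1}$ and, if $l\ge3$, $h-e_1-e_2-e_3$. Then $e_l$ is non-negative on the positive roots, so it is a $(-1)$-curve in every fibre. It meets $E$ transversely at $\psi(e_l)$. Contract this family of curves and repeat. We arrive at a family of planes in which $E$ is embedded by $|\psi(h)|$. Every pair of the given type is such a blow-up, so it occurs.

In type $8$, the system $|-K/2|$ maps the surface onto a quadric that contains the elliptic quartic $E$. If $v$ is the class of a ruling, this quadric is swept out by the lines spanned by the divisors of $|\psi(v)|$. So again the pair is determined by $\psi$, and every pair occurs.
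\end{proof}

\begin{lemma}\label{polarization}
Each reduced connected component of a fibre of $Y\to T$ is a torsor under $K^\perp\otimes E$. On it, the numerical class of $\sL$ is the polarization given by minus the intersection form on $K^\perp$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, we compute the conormal bundle of $E$ at $o$, using Proposition \ref{universal}. Normalize the line bundle $\psi(h)$ to be trivial along $o$. In the family of planes, adjunction shows that the conormal bundle at $o$ is $\det H^0(E,\psi(h))$, up to a constant line. By Riemann--Roch this has degree $-1$ on $\Pic^3(E)$. The $i$th blow-up twists it by the divisor $\{\psi(e_i)=o\}$, which comes from a divisor of degree $1$ on $\Pic^1(E)$. So $\sL$ corresponds to the quadratic form $\sum(v\cdot e_i)^2-(v\cdot h)^2=-v^2$.

In type $8$, first blow up $o\times Y$. This changes the conormal bundle at $o$ only by a constant line, and the proof of Proposition \ref{universal} applies to the resulting family of degree $7$.
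\end{proof}

\section{Deformations of cones over elliptic curves}

Let $R=\bigoplus_{k\ge0}H^0(E,H^k)$, a graded $\sO_T$-algebra. Locally on $T$ it is a quotient of the polynomial ring $\Pi=\sO_T[x_1,\dots,x_d]$.

We recall the structure of $R$ over a field \cite[Chapter 6]{Ei}. It is normal and Gorenstein, with canonical module $R$. In particular $\Ext^i_\Pi(R,\Pi)=0$ for $i<d-2$. For $d\ge5$ its ideal is generated by a row $q$ of quadrics, whose syzygies are generated by a matrix $r$ of linear forms. For $d\ge6$ the syzygies of $r$ are generated by a matrix $\sigma$ of linear forms. By flatness these presentations exist locally on $T$.

\begin{lemma}\label{T1}
Over an algebraically closed field of characteristic $p\ge0$, the ring $R$ has no derivation of degree $-1$. The graded pieces $T^1_j$ of its space of first-order deformations vanish unless $j=0$ or $-1$. We have $\dim T^1_{-1}=d$, while $\dim T^1_0$ is $2$ if $p$ divides $d$ and is $1$ otherwise.
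\end{lemma}

\begin{proof}
Let $\sA$ be the Atiyah algebra of $H$. It is an extension of $\sO$ by $\sO$, which splits exactly when $d$ vanishes in the field. The derivations of degree $j$ form $H^0(\sA\otimes H^j)$, which gives the first statement. As $R$ is normal with an isolated singularity, the tangent sequence on the punctured cone gives
\[
T^1_j=\ker\bigl(H^1(\sA\otimes H^j)\to H^1(H^{j+1})\otimes H^0(H)^\vee\bigr).
\]
This settles $j\ge0$. For $j=-1$ the displayed map is dual to the injection of $H^0(H)$ into the $2d$-dimensional space of sections of the bundle of $1$-jets of $H$. So its kernel has dimension $d$.

An element of $T^1_{-2}$ is represented by a constant row $g$ with $gr=0$. Since $\Ext^1_\Pi(R,\Pi)=0$, such a row is a multiple of $q$, and so is zero. There is nothing in lower degrees.
\end{proof}

Let $A$ be a non-negatively graded $\sO_T$-algebra. A \emph{deformation of negative weight} over $A$ is a flat, non-negatively graded $A$-algebra $\sR$ together with an isomorphism $\sR/A_+\sR\cong R\otimes A_0$. Locally on $\Spec A_0$ it is a free graded $A$-module. The next construction is Pinkham's \cite{Pi}; we need it over $T$.

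\begin{proposition}\label{Pinkham}
There is a universal deformation $\sU$ of negative weight, over a graded algebra $\Lambda$ with $\Lambda_0=\sO_T$. Every other one is induced from it by a unique graded homomorphism and a unique isomorphism. The algebra $\Lambda$ is generated by $\Lambda_1$. Over each point of $T$ it has $d$ generators and, if $d\ge6$, its relations are generated by quadrics.
\end{proposition}

\begin{proof}
We may work locally on $T$. Choose lifts of the $x_i$ to $\sR_1$. Then $\sR$ is defined by a unique row $q+q_1+q_2$, where $q_1$ consists of linear forms with coefficients in $A_1$ and $q_2$ has entries in $A_2$. Flatness is equivalent to the lifting of the syzygies. That is, there must be a matrix $r_1$ with entries in $A_1$ such that
\begin{equation}\label{equations}
qr_1+q_1r=0,\qquad q_1r_1+q_2r=0,\qquad q_2r_1=0.
\end{equation}
The first equation determines $r_1$.

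Changing the lifts by $a_i\in A_1$ changes $q_1$ by $\sum a_i\,\partial q/\partial x_i$. By Lemma \ref{T1}, the $\partial q/\partial x_i$ are independent at every point of $T$. Fix a complement to their span. Then there is a unique choice of lifts for which $q_1$ lies in the complement. So $\Lambda$ is the algebra generated by the coefficients of such a $q_1$, and of $q_2$ and $r_1$, subject to \eqref{equations}.

Now work over a point of $T$. The space $\Lambda_1$ is dual to $T^1_{-1}$. Since $g\mapsto gr$ is injective on constant rows, the second equation expresses $q_2$ in terms of $\Lambda_1$. So $\Lambda_1$ generates, on each fibre and therefore over $T$.

It remains to show that, when $d\ge6$, the third equation follows from the first two. From $qr_1\sigma=-q_1r\sigma=0$ we get $r_1\sigma=r\tau$ for some matrix $\tau$ that does not involve the $x_i$. Then
\[
0=(q_1r_1+q_2r)\sigma=q_1r\tau=-qr_1\tau,
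\]
so $r_1\tau=0$. Hence $q_2r_1\sigma=q_2r\tau=-q_1r_1\tau=0$. As $\Ext^2_\Pi(R,\Pi)=0$, the row $q_2r_1$ is of the form $gr$. It does not involve the $x_i$, so it vanishes.
\end{proof}

Put $B=\Spec\Lambda$ and $\bB=\Proj\Lambda$.

\begin{lemma}\label{points}
The points of $\bB$ over $(E,H)$ are the isomorphism classes of del Pezzo surfaces $X$ of degree $d$ that contain $E$ as an anticanonical divisor with normal bundle $H$. A point of $\bB$ with values in an Artin local ring is determined by the corresponding flat family of pairs $(X,E)$.
\end{lemma}

\begin{proof}
Let $\sR$ be a deformation of negative weight over $k[t]$, where $t$ has degree $1$. Then $\sR$ is Gorenstein, and $X=\Proj\sR$ is a connected surface in $\PP^d$ with $\omega_X=\sO(-1)$ and hyperplane section $E$. It is smooth along $E$, so its singularities are isolated and it is normal.

By Hidaka and Watanabe \cite{HW}, a normal Gorenstein surface with ample anticanonical bundle, in any characteristic, is either a del Pezzo surface or a cone over an elliptic curve. If $X$ is a cone, then its vertex is off $E$ and the deformation is trivial. Conversely, the anticanonical ring of a del Pezzo pair is a non-trivial deformation.

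Over a field or an Artin local ring, $\sR$ is the section ring of $\sO_X(E)$. The only further datum is an isomorphism $\sO_E(E)\cong H$. Changing it by a unit does not change the point of $\bB$.
\end{proof}

\begin{proposition}\label{miniversal}
Let $k$ be algebraically closed of characteristic $p\ge0$. If $p$ divides $d$, let $T_0$ be the formal deformation space over $k$ of $(E,o,H)$. Otherwise let it be that of $(E,o)$, with $H=\sO(d\cdot o)$. Then $\sU$ is a miniversal deformation of $X_H$ over the completion of $B\times_TT_0$ at its vertex.
\end{proposition}

\begin{proof}
Let $A'$ be this complete local ring. By Lemma \ref{T1} its embedding dimension is at most $\dim T^1$.

An isolated singularity with a $\Gm$-action has a $\Gm$-equivariant formal miniversal deformation, in any characteristic \cite{Pi,Ri}. Let $A$ be its base. As $T^1_j=0$ for $j>0$, the rings $A/\mathfrak m^i$ and the families over them are non-negatively graded. In degree $0$ of the base we get a graded deformation of $R$, which is the section ring of a deformation of $(E,H)$. This is induced from $T_0$: we can lift $o$, and if $p$ does not divide $d$ we can do so in such a way that $H=\sO(d\cdot o)$.

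By Proposition \ref{Pinkham}, the miniversal family is therefore induced by a homomorphism $A'\to A$. Versality gives $A\to A'$, and the composite $A\to A$ is an automorphism by minimality. So $A\to A'$ is injective, and is injective on cotangent spaces. By the bound on the embedding dimension it is also surjective.
\end{proof}

\section{The simultaneous log resolution and its base}

Put $\sR=\bigoplus_{k\ge0}f_*\Theta^k$. On a fibre $D$ we have $H^1(\Theta^k)=0$ for $k\ge0$, by induction from $H^1(\sO_D)=0$. So \eqref{L} gives exact sequences
\[
0\to\sL\otimes\sR_{k-1}\to\sR_k\to R_k\otimes\sO_Y\to0.
\]
Thus $\sR$ is a deformation of negative weight over $\Sym\sL$, and
\begin{equation}\label{induced}
\sR=\sU\otimes_\Lambda\Sym\sL
\end{equation}
for a unique graded homomorphism $\Lambda\to\Sym\sL$. By Theorem \ref{dP} and Lemma \ref{points}, this defines a morphism $c:Y\to\bB$ with $c^*\sO(1)=\sL$. By Proposition \ref{universal}, the morphisms $c$ for the types of degree $d$ are jointly surjective.

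Over $Y^\circ$ the group $W$ acts on $\sD$, $\Theta$ and $\sC$, and respects the isomorphism $\Theta|_{\sC}\cong H$. By the uniqueness in Proposition \ref{Pinkham}, $c$ is $W$-invariant there, and $W$ acts on \eqref{induced} through the second factor. So $c$ is invariant everywhere, and factors through $\bar c:\bY=Y/W\to\bB$. Put
\[
\bL=\bar c^*\sO(1),\qquad S=\bigoplus_{k\ge0}H^0(\bY,\bL^k),
\]
with sections taken relative to $T$. Then $\hY/W=\Spec S$, and we have a graded homomorphism $\gamma:\Lambda\to S$.

\begin{proposition}\label{Z}
$\sZ=\Spec(\sU\otimes_\Lambda S)$.
\end{proposition}

\begin{proof}
Locally on $T$ the $\Lambda$-module $\sU$ is free. So \eqref{induced} gives
\[
\bigoplus_kH^0(\sD,\Theta^k)=\sU\otimes_\Lambda\bigoplus_kH^0(Y,\sL^k),
\]
and the ring of $W$-invariants is $\sU\otimes_\Lambda S$. By Lemma \ref{Galois}, the invariant sections of $\Theta^k$ on $\sD$ are the rational sections on $P$ that become regular on $\sD$. These are regular on $P$, because $P$ is normal and $\sD\to P$ is proper and surjective.
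\end{proof}

To identify $\gamma$ we need the projective geometry of $\bY$.

\begin{lemma}\label{Ybar}
The scheme $\bY$ is flat over $T$, and its fibres, polarized by $\bL$, are as follows.
\[
\begin{array}{c|l}
5&\PP^4\text{ with }\sO(1)\\
6&\PP^2\times\PP^1\text{ with }\sO(1,1)\\
7&\PP(\sE)\text{ with }\sO(1),\text{ for a stable bundle }\sE\text{ of class }(2,7)\\
8&\text{a }\PP^1\text{-bundle over a scheme of length }4,\text{ of degree }1\text{ on the lines}\\
8'&\text{an elliptic curve with a line bundle of degree }8\\
9&\text{a scheme of length }9
\end{array}
\]
On each fibre $\bL$ is very ample with $h^0(\bL)=d$, and its positive powers have no higher cohomology. For $d=5,6,7$ the section ring is generated in degree $1$, and its relations are generated by $0,3,7$ quadrics respectively.
\end{lemma}

\begin{proof}
Unordered $n$-tuples of points of $E$ with a given sum form a projective space. So $\bY\to\bJ$ is a $\PP^{n-1}$-bundle, and the table gives the fibres of $\bJ\to T$. In type $7$, the pair $(L_1,L_2)$ identifies a fibre of $Y\to T$ with $E\times E$. The fibre of $\bY$ is then $\Sym^2E$, which is the ruled surface of a stable bundle of odd degree.

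A transposition in $W$ is the reflection in a root $\alpha$, and an orbit of $\alpha\otimes E$ is a double cover of a line in the corresponding projective space. By Lemma \ref{polarization}, $\sL$ has degree $2$ on the orbit, so $\bL$ has degree $1$ on the line. In types $7$ and $8'$ the lattice $K^\perp$ has discriminant $d$. This gives $\bL^2=\frac12\sL^2=7$ in the first case and $\deg\bL=8$ in the second.

The remaining statements are clear outside type $7$. There $h^0(\bL^k)=7k(k+1)/2$ for $k>0$, and the higher cohomology vanishes. The rest is a case of a result of Gallego and Purnaprajna \cite{GP}; we give a proof that is independent of the characteristic.

Let $N$ be the kernel of the evaluation $H^0(\sE)\otimes\sO\to\sE$. Up to a shift it is the image of $\sE$ under a spherical twist. So it is simple, and hence semistable of slope $-7/5$. On $\PP(\sE)$, the kernel $N'$ of $H^0(\sE)\otimes\sO\to\sO(1)$ is an extension of $(\det\sE)(-1)$ by $N$. For $i=1,2$ and $k\ge1$, the direct image of $(\bigwedge^iN')(k)$ is therefore an extension of
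\[
\textstyle\bigwedge^{i-1}N\otimes\det\sE\otimes\Sym^{k-1}\sE
\quad\text{by}\quad
\bigwedge^iN\otimes\Sym^k\sE,
\]
and its higher direct images vanish. Both bundles are quotients of semistable bundles of positive slope, since $7/2>14/5$. So $H^1((\bigwedge^iN')(k))=0$.

By the Koszul complex, these groups contain respectively the minimal generators of the section ring in degree $k+1$ and its minimal relations in degree $k+2$. So the ring is generated in degree $1$ with quadratic relations, and there are $28-21=7$ of them.
\end{proof}

In particular $S$ is flat over $T$ and its formation commutes with base change.

We compare $\Lambda$ and $S$ by means of the theta group scheme $\mathcal G$ of $H$. This is a central extension of $E[d]$ by $\Gm$ whose commutator pairing is non-degenerate \cite[\S23]{Mum}. Over a field, a representation of $\mathcal G$ of dimension $e$, on which the centre has weight $j$, satisfies
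\begin{equation}\label{divides}
d\mid je.
\end{equation}
Indeed, its determinant kills commutators, so $je$ annihilates the pairing and hence the group scheme $E[d]$.

\begin{proposition}\label{gamma}
The morphism $\bar c$ is a closed embedding. If $d\le7$, then $\gamma$ is an isomorphism. If $d\ge8$, then $\bar c$ identifies $\bB$ with the disjoint union of the schemes $\bY$ of degree $d$.
\end{proposition}

\begin{proof}
The group $\mathcal G$ acts on $R$, and so on $\Lambda$, with weight $j$ on $\Lambda_j$. The induced action of $E[d]$ on $\bB$ composes the embedding $E\to X$ with a translation. Translations also act on $Y$, commuting with $W$. By Proposition \ref{universal} and Lemma \ref{points}, $c$ is equivariant on points. The scheme $E[d]\times Y$ is reduced, being finite, flat and generically \'etale over $Y$. So $c$ is equivariant as a morphism. Hence $\mathcal G$ acts on $S$, and $\gamma$ is equivariant.

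Restrict to a point of $T$. Then $\gamma_1:\Lambda_1\to S_1$ is a non-zero map between representations of weight $1$ and dimension $d$. By \eqref{divides} it is an isomorphism. As $\bL$ is very ample, $\bar c$ is a closed embedding on every fibre, and so is a closed embedding.

Suppose that $d\le7$, and continue to work on a fibre. Then $\gamma$ is surjective, and for $d=5$ it is bijective because $S$ is a polynomial ring. For $d=6$ or $7$, the relations of $\Lambda$ are generated by a subrepresentation $\mathfrak q$ of the space of quadrics that define $S$. We have $\mathfrak q\ne0$, because $\bar c$ is surjective and $9-d<d-1$. The weight of $\mathfrak q$ is $2$, so by \eqref{divides} its dimension is divisible by $3$ or by $7$, respectively. By Lemma \ref{Ybar} it is therefore the whole space. So $\gamma$ is an isomorphism on every fibre. As $S$ is flat over $T$, it is an isomorphism.

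Suppose that $d\ge8$. The images of the different types are disjoint and cover $\bB$, so it is enough to show that $\bB$ is reduced. Consider a point of $\bB$ with values in an Artin local ring with algebraically closed residue field. It gives a flat deformation $(X,E)$ of a plane, a blown-up plane or a quadric. Line bundles on the closed fibre lift uniquely, and so do the sections of its hyperplane bundle. So $X$ is one of the following:
\begin{itemize}
\item the plane in which $E$ is embedded by a line bundle of degree $3$;
\item such a plane blown up along a section of $E$;
\item a member of the pencil of quadrics through $E$, embedded by a line bundle of degree $4$.
\end{itemize}
These families are parametrized by $\Pic^3(E)$, by $\Pic^3(E)\times E$ and by a $\PP^1$-bundle over $\Pic^4(E)$, which are all smooth over $\Z$. By Lemma \ref{points}, each of our Artin points lifts to one of these schemes. A nilpotent function on $\bB$ therefore vanishes at all such points, and so is zero.
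\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{Z}, the family $\sZ\to\hY/W$ is the pullback of the universal deformation under $\gamma$. So it is flat. By Lemma \ref{points} its fibres are the cones $X_H$ over the vertex, and the affine del Pezzo surfaces $X-E$ elsewhere. This is (1).

Part (2) follows from Propositions \ref{gamma} and \ref{miniversal}. For (3), the punctured cones are the $\Gm$-torsors attached to $\sO(-1)$ on $\bY$ and on $\bB$, so Proposition \ref{gamma} identifies them. The morphism is finite because $\bar c$ is, and $\hY/W$ is normal because $\bY$ is smooth over $\Z$.

For (4), the inclusion $f^*\sL\subset\Theta$ defines $\tsZ\to\LL$. The pullback of sections defines $\tsZ\to\sZ$. The square commutes, and by \eqref{induced}
\[
\sZ\times_{\hY/W}\LL=\Spec\sR.
\]
The morphism $\LL\to\hY/W$ is proper, dominant and generically finite, since $\sL$ is ample over $T$ by Lemma \ref{polarization}. On each fibre of $f$ the bundle $\Theta$ is the anticanonical bundle, which is generated by its sections and contracts only $(-2)$-curves. So $\tsZ\to\Spec\sR$ is proper and birational.

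The scheme $\tsZ$ is smooth. Locally the morphism to $\LL$ is given by the product of a fibre coordinate on $\Theta^{-1}$ and an equation of $\sC$. So it is flat. Over a non-zero point of $\LL$ its fibre is $D-C$, the minimal resolution of $X-E$. Over the zero section its fibre is the transverse union, along $E$, of $D$ and the total space of $H^{-1}$. The latter is the minimal resolution of $X_H$.

It remains to compare canonical classes. By Theorem \ref{dP}, $\omega_{\tsZ/\LL}$ is pulled back from $Y$. So is the relative dualizing sheaf of $\Spec\sR$, because it is a graded invertible $\sR$-module. On the generic fibre of $f$ the period map is injective, so there are no $(-2)$-curves. Hence the zero section $\sD$ is the only exceptional divisor, and the discrepancy is a multiple of it. The normal bundle of $\sD$ is $\Theta^{-1}$, no non-zero power of which is trivial on a fibre of $f$. So the discrepancy vanishes, and (4) is proved.

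Finally, (5) is contained in Theorem \ref{dP} and Propositions \ref{periods} and \ref{universal}.
\end{proof}

\end{document}
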